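# $Q_6$ and the Eye Diagram at Next-to-Leading Order in Large-$N_c$ QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive sum rules for the contributions of $Q_6$, $Q_4$ and the eye contraction of $Q_2$ to the weak coupling $g_8$. They are complete at next-to-leading order in $1/N_c$ in the chiral limit, and include the finite terms at long and short distances. We show that the calculation of Hambye, Peris and de Rafael omits a chiral coupling of order $N_c$ from both of its Green's functions. The coefficient $L_5-\frac52L_3\simeq9\times10^{-3}$, to which it attributes a threefold enhancement of $Q_6$, must be replaced by $L_5-\frac52L_3-6L_2$. From dispersion relations for $\pi\pi$ scattering we prove that $-\frac52L_3-6L_2\le21F^2/(80M_\rho^2)$, which is less than half the value used before. In the lowest-resonance approximation the corrected coefficient is about $2\times10^{-3}$, and $Q_6$ takes a closed form with an enhancement of about 1.6. This last number is an estimate, and does not compete in precision with lattice QCD.

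## 1. Introduction

Penguin operators entered the theory of kaon decays with the work of Shifman, Vainshtein and Zakharov [1], and their matrix elements have been disputed ever since. With colour summed inside each bracket, the two that matter at large $N_c$ are

$$
Q_4=4\sum_q(\bar s_L\gamma^\mu q_L)(\bar q_L\gamma_\mu d_L),\qquad Q_6=-8\sum_q(\bar s_Lq_R)(\bar q_Rd_L),\tag{1.1}
$$

where $q$ runs over $n_f=3$ flavours. They accompany the operators $Q_2=4(\bar s_L\gamma^\mu u_L)(\bar u_L\gamma_\mu d_L)$ and $Q_1=4(\bar s_L\gamma^\mu d_L)(\bar u_L\gamma_\mu u_L)$ in the weak Hamiltonian, with Wilson coefficients $C_i=z_i+\tau y_i$, where $\tau=-V_{ts}^*V_{td}/V_{us}^*V_{ud}$. At lowest order in the chiral expansion their octet parts are

$$
Q_i\Rightarrow g_iF^4\,{\rm tr}(\lambda_{32}D_\mu U^\dagger D^\mu U),\qquad g_8=\sum_iC_i(\mu)g_i(\mu).\tag{1.2}
$$

Here $F$ and $B=-\langle\bar qq\rangle/F^2$ refer to the chiral limit. The real part of $g_8$ governs the $\Delta I=1/2$ rule, and its imaginary part the QCD penguin term of $\varepsilon'/\varepsilon$. For $N_c\to\infty$ one has $g_4=1$ and $g_6=-16L_5B^2/F^2$ [2].

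The $1/N_c$ corrections were first studied with Goldstone loops and a cut-off [3,4]. Bijnens and Prades added a Nambu–Jona-Lasinio model and a scheme-independent short-distance matching [5,6]. Hambye, Peris and de Rafael (HPR) [7] expressed the terms of relative order $n_f/N_c$ as integrals of two QCD Green's functions, which they interpolated between the chiral expansion and the operator product expansion (OPE). They found $g_6$ to be about three times its factorized value, and traced this to a large coefficient $L_5-\frac52L_3$. They left open the corrections without a factor $n_f$ and the scheme dependence. Buras and Gérard later argued for a suppression instead [8]. The lattice calculation [9] corresponds to $B_6^{(1/2)}(1\,{\rm GeV})=1.49\pm0.25$ [10].

Our main result is that the large coefficient is incorrect. The correct chiral expansions are Eqs. (4.6) and (4.7), and the bound (4.14) excludes the old value. That value is repeated in [11], and we know of no earlier correction. We also complete the calculation. The sum rules (5.4) and (5.5) contain all terms of relative order $1/N_c$, including a finite long-distance term absent from [7] which amounts to 40% of the factorized $g_6$.

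Section 2 classifies the terms of order $N_c$, and Section 3 treats the factorized one. Section 4 gives the constraints on the Green's functions, and Section 5 the sum rules. These sections use planar counting, chiral symmetry breaking and the OPE, and Section 4.3 also uses Regge behaviour. A hadronic approximation enters only in Sections 6 and 7, on the $\Delta I=1/2$ rule and $\varepsilon'/\varepsilon$. Section 8 concludes.

## 2. Bosonization in a Constant Background

Following [7,12], we probe the operators with a right-handed source $r_\mu$. We work in Euclidean space and take $r_\mu$ constant and traceless. As an infrared regulator we give the quarks a common mass $m$, so that the Goldstone mass is $M^2=2Bm$. We expand in $r_\mu$ first and then let $m\to0$. If $\lambda_{32}$ is replaced by any traceless matrix $\lambda$, the second-order term is

$$
\langle Q\rangle=-gF^4\,{\rm tr}(\lambda r_\mu r_\mu).\tag{2.1}
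$$

The weak mass term and the chiral loops of the bosonized operator contribute only $O(M^2\ln M)$.

Choose $\lambda={\rm diag}(\lambda_i)$ and $r_\mu={\rm diag}(w_{i\mu})$, so that $Q_6=-8\sum_{ij}\lambda_i(\bar i_Lj_R)(\bar j_Ri_L)$. Its expectation value is a factorized term plus a connected one. At order $N_c$ the connected term is a single planar quark loop through both bilinears [13]. Diagrams with further quark loops are $O(N_c^0)$.

The two sources can sit on line $i$, on line $j$, or one on each. The loop is therefore $Aw_i^2+Cw_i\cdot w_j+A'w_j^2$, with coefficients that depend neither on the flavours nor on $n_f$. This also holds for $i=j$. Summing over flavours gives

$$
n_fA\,{\rm tr}(\lambda r^2)+C\,{\rm tr}(\lambda r_\mu)\,{\rm tr}\,r_\mu+A'\,{\rm tr}\lambda\,{\rm tr}\,r^2=n_fA\,{\rm tr}(\lambda r^2).\tag{2.2}
$$

The same is true of $Q_4$. Thus the eye term proportional to $n_f$ is the *whole* connected contribution of order $N_c$. For $Q_6$ this agrees with the finding of Golterman and Peris that the quenched coupling factorizes up to $O(1/N_c^2)$ [11,14].

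For two left-handed currents with arbitrary flavour matrices $T$ and $T'$, the same argument gives

$$
\langle4(\bar q_L\gamma_\mu Tq_L)(\bar q_L\gamma_\mu T'q_L)\rangle=-F^4\left[{\rm tr}(Tr_\mu){\rm tr}(T'r_\mu)+X\,{\rm tr}(Tr_\mu T'r_\mu)+E\,{\rm tr}(\{T,T'\}r^2)\right].\tag{2.3}
$$

Setting $T=T'=\lambda_{32}$ identifies $1+X$ with the $K^0$–$\bar K^0$ coupling $g_{\Delta S=2}$. The factorized $Q_2$ and $Q_1$ have octet components $3/5$ and $-2/5$, so we recover the relations of [7,15],

$$
g_1=-1+\tfrac35g_{\Delta S=2},\qquad g_2=1-\tfrac25g_{\Delta S=2}+E,\qquad g_4=1+n_fE,\tag{2.4}
$$

now with no term of order $1/N_c$ omitted. The colour-suppressed penguins $Q_3$ and $Q_5$ have no factorized contribution to (2.1). Their Wilson coefficients are also smaller than $C_{4,6}$ by a factor $1/N_c$, so they enter one order later.

To compute the eye terms, put $w_i=w$ and $w_j=0$ with $i\ne j$, and define the planar correlators

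$$
\begin{aligned}
\Pi_{DG}(q)&=\int d^4x\,e^{iqx}\langle(\bar i_Lj_R)(x)(\bar j_Ri_L)(0)\rangle,\\
\Pi_{LL}(q)&=\int d^4x\,e^{iqx}\langle(\bar i_L\gamma_\mu j_L)(x)(\bar j_L\gamma_\mu i_L)(0)\rangle.
\end{aligned}\tag{2.5}
$$

Let $w^2W_{DG}(Q^2)$ and $w^2W_{LL}(Q^2)$ be their second-order terms, averaged over the direction of $q$, with $Q^2=q^2$. These are the functions $\mathcal W_{DGRR}$ and $\mathcal W_{LLRR}$ of [7]. Before renormalization,

$$
g_6=g_6^{\rm fact}+\frac{8n_f}{F^4}\int\frac{d^4q}{(2\pi)^4}W_{DG},\qquad E=-\frac4{F^4}\int\frac{d^4q}{(2\pi)^4}W_{LL}.\tag{2.6}
$$

## 3. The Factorized Term

The factorized part of $\langle Q_6\rangle$ is $-2\sum_i\lambda_i\langle\bar ii\rangle^2$, so we need the condensates in the background. At lowest order a Goldstone field of flavour $ij$ sees only $w_i-w_j$, and its inverse propagator is given by Eq. (4.3) below. After a shift of the loop momentum, the relevant terms of the free energy density are

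$$
V=\sum_im_i(-BF^2+4BL_5w_i^2)+\sum_{i<j}\int\frac{d^dq}{(2\pi)^d}\ln\left[q^2+B(m_i+m_j)-\tfrac14(w_i-w_j)^2\right].\tag{3.1}
$$

We differentiate with respect to $m_i$ and use $\sum_j(w_i-w_j)^2=n_fw_i^2+{\rm tr}\,r^2$. Up to flavour-independent terms, which drop out because ${\rm tr}\lambda=0$,

$$
\langle\bar ii\rangle=-BF^2\left[1-\frac{4w_i^2}{F^2}\left(L_5+\frac{n_f}{16}\int\frac{d^dq}{(2\pi)^d}\frac1{(q^2+M^2)^2}\right)\right].\tag{3.2}
$$

Put $d=4-2\epsilon$ and $1/\bar\epsilon=1/\epsilon-\gamma_E+\ln4\pi$. In the convention of Gasser and Leutwyler [16], $L_5=L_5^r(\nu)-\kappa(1/\bar\epsilon+1)$ with $\kappa=n_f/(256\pi^2)$. Hence

$$
g_6^{\rm fact}=-\frac{16B^2}{F^2}\left[L_5^r(\nu)+\kappa\left(\ln\frac{\nu^2}{M^2}-1\right)\right].\tag{3.3}
$$

Diagonal fields do not appear in (3.1), so the result is the same with or without the $\eta'$. It has no chiral limit by itself, as noted in [5]. We shall need the constant next to the logarithm.

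## 4. The Unfactorized Green's Functions

### 4.1 Long distances

Write $u_\mu=iU^\dagger D_\mu U$, $D_\mu U=\partial_\mu U-ir_\mu U+iUl_\mu$ and $\chi_+=2B(U^\dagger\mathcal M+\mathcal M^\dagger U)$. Planar diagrams are represented by single-trace terms whose coefficients do not depend on $n_f$. Those we need in the Euclidean Lagrangian are

$$
\begin{aligned}
\mathcal L={}&\frac{F^2}4{\rm tr}(u_\mu u_\mu-\chi_+)-\hat L_0\,{\rm tr}(u_\mu u_\nu u_\mu u_\nu)-\hat L_3\,{\rm tr}(u_\mu u_\mu u_\nu u_\nu)\\
&+L_5\,{\rm tr}(u_\mu u_\mu\chi_+)+iL_9\,{\rm tr}(F^L_{\mu\nu}u_\mu u_\nu).
\end{aligned}\tag{4.1}
$$

The other terms of order $p^4$ contain $F^R_{\mu\nu}=0$ or give contact terms independent of $w$. The anomaly does not contribute at this order, since no scalar can be formed from $q$, $w$ and one $\epsilon$ tensor.

For three flavours it is customary to eliminate $\hat L_0$ with the Cayley–Hamilton identity. At order $N_c$ the usual couplings are then [16]

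$$
2L_1=L_2=\hat L_0,\qquad L_3=\hat L_3-2\hat L_0.\tag{4.2}
$$

The couplings $L_1$ and $L_2$ multiply double traces, but they are of order $N_c$ and cannot be dropped from a planar calculation. The Lagrangian used in [7] keeps only $L_3$.

Set $U=e^{i\xi}$ with $\xi_{ij}=-i\varphi e^{iqx}$. Switch on either $(l_\mu)_{ij}=l_\mu e^{iqx}$ or $\mathcal M_{ji}=\mathfrak m\,e^{-iqx}$. With $p=q-w$ and $b=l+p\varphi$, one finds

$$
(u_\mu)_{ij}=-b_\mu e^{iqx},\qquad(u_\mu)_{ii}=w_\mu+p_\mu|\varphi|^2,\qquad(\chi_+)_{ii}\supset-2B(\mathfrak m\varphi+{\rm c.c.}).
$$

Through order $w^2$, keeping $M$ only in the leading term, the quadratic Lagrangian is

$$
\begin{aligned}
\mathcal L^{(2)}={}&\frac{F^2}2\left[|b|^2+(w\cdot p+M^2)|\varphi|^2\right]-2\hat L_3\left(w^2|b|^2+|w\cdot b|^2\right)-4\hat L_0|w\cdot b|^2\\
&+\frac{BF^2}2\left(1-\frac{4L_5\,w\cdot q}{F^2}\right)(\mathfrak m\varphi+{\rm c.c.})-L_9\left[w_\mu(q_\mu l_\nu-q_\nu l_\mu)b_\nu^*+{\rm c.c.}\right].
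\end{aligned}\tag{4.3}
$$

The $\hat L_0$ term comes from the four orderings in which the two factors of $w$ are adjacent. The other two orderings vanish because $w_j=0$.

*Densities.* Setting $l=0$ and integrating out $\varphi$ gives

$$
\Pi_{DG}=\frac{\frac12B^2F^2\,(1-4L_5\,w\cdot q/F^2)^2}{q^2-w\cdot q+M^2-\frac4{F^2}\left[\hat L_3w^2q^2+(\hat L_3+2\hat L_0)(w\cdot q)^2\right]}.\tag{4.4}
$$

*Currents.* For $\mathfrak m=M=0$, $\Pi_{LL}$ is the trace of the quadratic form in $l$ that remains once $\varphi$ is eliminated. Let $l_T$ be the part of $l$ transverse to $q$. The lowest-order solution is

$$
\varphi=-\frac{p\cdot l}{q\cdot p}=-\frac{q\cdot l}{q^2}+\frac{w\cdot l_T}{q^2}+O(w^2).
$$

Inserting it in (4.3), and keeping only the $O(w^2)$ part of the $O(p^4)$ terms, gives

$$
\frac{F^2}2\left[|l|^2-\frac{|p\cdot l|^2}{q\cdot p}\right]-2\hat L_3w^2|l_T|^2-(2\hat L_3+4\hat L_0-2L_9)|w\cdot l_T|^2.\tag{4.5}
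$$

The second-order term in the trace of the first piece is $-F^2[w^2-(w\cdot q)^2/q^2]/(2q^2)$.

We now average with $(w\cdot q)^2\to w^2Q^2/4$. In the chiral limit,

$$
W_{DG}=\frac{B^2F^2}{8Q^4}-(L_5+L_\pi)\frac{B^2}{Q^2}+O(Q^0),\tag{4.6}
$$

$$
W_{LL}=-\frac{3F^2}{8Q^2}+\frac32L_9+3L_\pi+O(Q^2).\tag{4.7}
$$

Both functions depend on the same combination of four-pion couplings,

$$
\boxed{L_\pi=-\tfrac52\hat L_3-\hat L_0=-\tfrac52L_3-6L_2=\tfrac32L_2-\tfrac52\Delta},\qquad\Delta\equiv L_3+3L_2.\tag{4.8}
$$

HPR have $-\frac52L_3$ in place of $L_\pi$, and we agree with all their other terms. With their $L_3=-3.0\times10^{-3}$ that quantity is $7.5\times10^{-3}$. The missing term $-6L_2$ is about $-8\times10^{-3}$.

### 4.2 A check against $K^0$–$\bar K^0$ mixing

Let $W_\times$ be the coefficient of $w_i\cdot w_j$ in the averaged $\Pi_{LL}$ when both lines carry a source. This is the function whose integral gives $X$.

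For $w_i=w_j=w$ the background commutes with the fluctuations. The $F^2$ and $L_9$ terms then do not depend on $w$, and the two quartic traces coincide. They give $-4\Delta(w^2|l_T|^2+2|w\cdot l_T|^2)$. Taking the trace and the average,

$$
2W_{LL}+W_\times=-18\Delta+O(Q^2).\tag{4.9}
$$

Together with (4.7), this predicts

$$
W_\times=\frac{3F^2}{4Q^2}\left[1-\frac{4(2L_1+5L_2+L_3+L_9)}{F^2}Q^2+\cdots\right].\tag{4.10}
$$

This is the published three-flavour result, Eqs. (3.9) and (3.10) of Peris and de Rafael [12]. The slope of $W_{LL}$ given in [7] would produce $18L_2$ in place of $2L_1+5L_2=6L_2$.

### 4.3 How large the coefficient can be

The couplings in (4.8) are fixed by the flavour-ordered $\pi\pi$ amplitude,

$$
\mathcal A(s,u)\propto s+u+\frac4{F^2}\left[(L_2+\Delta)(s^2+u^2)+4L_2su\right]+\cdots.
$$

At large $N_c$ it has only meson poles, with positive partial-wave residues. As in [17,18], we assume the Regge behaviour $\mathcal A(s,u)/s\to0$ and $\mathcal A(s,-s-u)/s\to0$ at large $|s|$ and fixed $u<0$.

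We use Eqs. (13), (15), (18) and (20) of [18]. They state that there is a positive measure $\langle\cdots\rangle$ on the meson masses $m$ and spins $J$, normalized here by $\langle m^{-2}\rangle=1$, with two properties. First,

$$
L_2=\frac{F^2}4\langle m^{-4}\rangle_{J\ \rm odd},\qquad\Delta=\frac{F^2}4\langle m^{-4}\rangle_{J\ \rm even}.\tag{4.11}
$$

Second, crossing symmetry requires $\langle n_1m^{-4}\rangle=\langle n_2m^{-6}\rangle=\langle n_3m^{-6}\rangle=0$, where $\mathcal J=J(J+1)$ and

$$
(n_1,n_2,n_3)=\begin{cases}(\mathcal J-4,\ \mathcal J^2-6\mathcal J,\ 6\mathcal J-12),&J\text{ odd},\\(\mathcal J,\ \mathcal J^2-6\mathcal J,\ -2\mathcal J),&J\text{ even}.\end{cases}\tag{4.12}
$$

Thus $L_\pi=\frac18F^2\langle s_Jm^{-4}\rangle$, with $s_J=3$ for odd $J$ and $s_J=-5$ for even $J$. Let $M_V$ be the mass of the lightest meson with $J\ge1$, and put $x=M_V^2/m^2$. Consider

$$
P_J(x)=\frac{21}{10}-(s_J+n_1)x+\left(\frac{n_2}8+\frac{11n_3}{120}\right)x^2.\tag{4.13}
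$$

This polynomial is non-negative on the spectrum:

- For $J=0$ it is $2.1+5x$, which is positive however light the scalar.
- For $J=1$ and $J=2$ it is $2.1-x-x^2$ and $2.1-x-1.1x^2$. Both are non-negative for $0<x\le1$.
- For odd $J\ge3$ its discriminant is $-(0.05\mathcal J^2+0.32\mathcal J-10.24)$, which is negative for $\mathcal J\ge12$.
- For even $J\ge4$ its discriminant is $-(0.05\mathcal J^2+2.16\mathcal J-25)$, which is negative for $\mathcal J\ge20$.

The terms containing $n_1,n_2,n_3$ average to zero, so $0\le\langle P_J/m^2\rangle=\frac{21}{10}-8M_V^2L_\pi/F^2$. Therefore

$$
\boxed{L_\pi\le\frac{21F^2}{80M_V^2}\simeq3.4\times10^{-3}}.\tag{4.14}
$$

The value $7.5\times10^{-3}$ exceeds this bound by more than a factor of two. No spectrum satisfying the stated assumptions can produce it.

### 4.4 Short distances

The scheme dependence requires the OPE in $d$ dimensions, which we compute with anticommuting $\gamma_5$. Contracting the $j$ quarks in (2.5) gives the propagator $-i(\not q+\not P)^{-1}$, where $P=-iD$ contains the gluon field.

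Terms with zero or two powers of $P$ are odd in $q$. The term with one power averages to a multiple of $\not P$, which vanishes by the Dirac equation. The cubic term is $i\mathcal N/Q^4$, where $\mathcal N=\not n\not P\not n\not P\not n\not P\not n$ and $n=q/Q$. Using $\not n\not P\not n=2(n\cdot P)\not n-\not P$ and averaging over $n$,

$$
\overline{\mathcal N}=\frac{8\,O_a}{d(d+2)}-\frac{4\,O_b}{d+2}+\left(1-\frac4d\right)\not P^{\,3},\qquad O_a=\{P^2,\not P\},\quad O_b=P_\mu\not PP_\mu.\tag{4.15}
$$

We also have $\not P^{\,3}=O_a-O_b+O_c$, where $O_c=\gamma_{[\mu}\gamma_\nu\gamma_{\rho]}P_\mu P_\nu P_\rho$. Between the external quark fields $O_a$ and $\not P^{\,3}$ vanish, so $O_c$ reduces to $O_b$.

For the currents, the contraction $\gamma_\alpha(\cdots)\gamma_\alpha$ multiplies one-gamma structures by $2-d$ and $O_c$ by $6-d$. Therefore

$$
\overline{\mathcal N}\to-\frac4{d+2}O_b,\qquad\gamma_\alpha\overline{\mathcal N}\gamma_\alpha\to4\left[\frac{d-2}{d+2}+\frac{d-4}d\right]O_b.
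$$

On shell, $O_b=-\frac12[P_\mu,[P_\mu,\not P]]$. The gluon equation of motion then gives, at leading order in $N_c$,

$$
-i\,\bar i_LO_b\,i_L=2\pi\alpha_s(\bar i_L\gamma_\nu T^ai_L)\sum_q\bar q\gamma_\nu T^aq=\frac{\pi\alpha_s}4(Q_4+Q_6).\tag{4.16}
$$

Hard gluon exchange between the two bilinears produces $Q_3$ and $Q_5$, which do not contribute to (2.1) at leading order. With $g_P=g_4+g_6$ we obtain

$$
W_{DG}\to-\frac{\pi\alpha_sF^4g_P}{6Q^4}\left(1+\frac\epsilon3\right),\qquad W_{LL}\to\frac{\pi\alpha_sF^4g_P}{3Q^4}\left(1-\frac{13\epsilon}6\right).\tag{4.17}
$$

At $\epsilon=0$ this agrees with [7]. The $O(\epsilon)$ terms carry the information which Bijnens and Prades obtained by matching to heavy bosons [6].

## 5. Sum Rules for the Coupling $g_8$

Define, in the chiral limit,

$$
h(Q^2)=\frac{8Q^4W_{DG}}{B^2F^2},\qquad e(Q^2)=-\frac{8Q^2W_{LL}}{3F^2},\qquad t=-\frac{\alpha_sg_P}{12\pi}.
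$$

The results of Section 4 then read

$$
\begin{aligned}
h&=1-\frac{8(L_5+L_\pi)}{F^2}Q^2+\cdots,&\qquad h&\to h_\infty=\frac{16\pi^2F^2}{B^2}\,t,\\
e&=1-\frac{4L_9+8L_\pi}{F^2}Q^2+\cdots,&e&\to\frac{32\pi^2F^2}{3Q^2}\,t,
\end{aligned}\tag{5.1}
$$

at small and large $Q^2$ respectively.

We split the integrals (2.6) at a perturbative scale $\Lambda$ of order $\mu$. Above $\Lambda$ we use (4.17) and

$$
\mu^{2\epsilon}\int_{Q>\Lambda}\frac{d^dq}{(2\pi)^d}\frac1{Q^4}=\frac1{16\pi^2}\left[\frac1{\bar\epsilon}+1+\ln\frac{\mu^2}{\Lambda^2}\right].\tag{5.2}
$$

After $\overline{\rm MS}$ subtraction, the constant next to the logarithm is $1+\frac13=\frac43$ for $Q_6$ and $1-\frac{13}6=-\frac76$ for $E$.

At small $Q$ only $W_{DG}$ is sensitive to the regulator. By (4.4), its singular part is $B^2F^2Q^2/[8(Q^2+M^2)^3]$. For $M\ll Q_0\ll M_V$, the region $Q<Q_0$ therefore adds to the bracket in (3.3) the amount

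$$
-\kappa\int_0^{Q_0^2}\frac{Q^4\,dQ^2}{(Q^2+M^2)^3}=-\kappa\left(\ln\frac{Q_0^2}{M^2}-\frac32\right).\tag{5.3}
$$

Less singular terms vanish as $M\to0$ and then $Q_0\to0$. The dependence on $M$ cancels against (3.3), leaving $\kappa[\ln(\nu^2/Q_0^2)+\frac12]$.

Write $g_6(\mu)=-16B^2(\mu)L_{\rm eff}(\mu)/F^2$. Collecting the three regions, we find for $\nu<\Lambda$

$$
\boxed{L_{\rm eff}(\mu)=L_5^r(\nu)+\kappa\left\{\frac12-\int_0^{\Lambda^2}\frac{dQ^2}{Q^2}\left[h-\theta(\nu^2-Q^2)\right]-h_\infty\left(\ln\frac{\mu^2}{\Lambda^2}+\frac43\right)\right\}}\tag{5.4}
$$

and

$$
\boxed{E(\mu)=\frac3{32\pi^2F^2}\int_0^{\Lambda^2}dQ^2\,e+t\left(\ln\frac{\mu^2}{\Lambda^2}-\frac76\right)}.\tag{5.5}
$$

The corrections are of relative order $1/N_c^2$, together with $O(\alpha_s^2)$ and $O(1/\Lambda^2)$ terms in the short-distance matching. The dependence on $\nu$ cancels because $dL_5^r/d\ln\nu^2=-\kappa$. Three remarks follow.

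- The term $\kappa/2=0.59\times10^{-3}$ is absent from [7]. It is not suppressed by $\alpha_s$ and does not depend on the scheme for $Q_6$. It can be checked at $M=0$ in dimensional regularization. There the angular average gives $h(0)=4/d\simeq1+\epsilon/2$, which multiplies the pole $\kappa/\bar\epsilon$ that cancels the divergence of $L_5$.

- Replacing the sharp cut-off by $M_W^2/(Q^2+M_W^2)$ is equivalent to setting $\Lambda=M_W$. The constant $-\frac76$ then reproduces the known penguin matching coefficient $\frac23\ln(\mu^2/M_W^2)-\frac79$ of [19].

- Standard NDR Wilson coefficients refer to the Fierz-transformed $Q_4$ and $Q_6$ [20]. One-loop current–current corrections respect this transformation [21], so only the penguin loop needs attention. For a local operator that loop is proportional to a single $\gamma$ matrix, and the vector vertices of (1.1) multiply it by $1-\epsilon$ relative to the closed loop. Hence $g_6$ is unchanged, while in the standard basis $g_4=1+n_f(E+t)$.

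## 6. Consequences for the $\Delta I=1/2$ Rule

The functions $h$ and $e$ are not known between their two limits, so what follows is an approximation. We use the lowest-resonance values [22]

$$
L_2=\frac{L_9}4=\frac{F^2}{8M_V^2},\qquad\Delta=\frac{L_5}2=\frac{F^2}{8M_S^2},\tag{6.1}
$$

and neglect the running of $t$.

For $e$ we adopt the ansatz used for $B_K$ in [12], $e=\sum_{n=1}^3c_n[M_V^2/(Q^2+M_V^2)]^n$. With $\sigma=(4L_9+8L_\pi)/F^2$, Eq. (5.1) imposes

$$
\sum_nc_n=1,\qquad\sum_nnc_n=\sigma M_V^2,\qquad c_1=\frac{32\pi^2F^2t}{3M_V^2}.
$$

The integral in (5.5) is $M_V^2[c_1\ln(\Lambda^2/M_V^2)+c_2+c_3/2]$ at large $\Lambda$, so

$$
E(\mu)=\frac{3M_V^2}{32\pi^2F^2}\left(2-\frac{\sigma M_V^2}2\right)+t\left(\ln\frac{\mu^2}{M_V^2}-\frac83\right).\tag{6.2}
$$

Equation (6.1) gives $\sigma M_V^2=\frac72-\frac52M_V^2/M_S^2\simeq2.0$ for $M_S=1$ GeV. With the inputs of the Appendix, $E(m_c)\simeq0.6$. The slope of [7] corresponds to $\sigma M_V^2\simeq6.9$ and would give $E(m_c)\simeq-1.2$ in the same ansatz. The corrected slope therefore allows an enhancement with the simplest ansatz, whereas the old slope does not.

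At $\mu=m_c$ the NDR coefficients satisfy $z_4=z_6=-\alpha_sz_2/(12\pi)$ [20]. The eye and penguin terms of ${\rm Re}\,g_8$ then combine to

$$
z_2E+z_4g_4+z_6g_6=z_2(E+t)\simeq0.8.\tag{6.3}
$$

The factor $1-\epsilon$ found above cancels between the light-quark loop and the charm threshold. The number agrees with the $0.8\pm0.4$ of [7], so we find no reason to revise their estimate ${\rm Re}\,g_8\simeq2.1$. It remains sensitive to $\sigma$ and to the omitted scalar poles.

## 7. Consequences for $\varepsilon'/\varepsilon$

The QCD penguins enter $\varepsilon'/\varepsilon$ through ${\rm Im}\,g_8={\rm Im}\,\tau\,(y_6g_6+y_4g_4)$, which is dominated by $g_6$. The minimal ansatz of [7] is equivalent to

$$
h=h_\infty+\sum_{R=V,S}\frac{a_RM_R^2}{Q^2+M_R^2},\qquad\sum_Ra_R=1-h_\infty,\qquad\sum_R\frac{a_R}{M_R^2}=\frac{8K}{F^2},\tag{7.1}
$$

where $K=L_5+L_\pi$. Inserting it in (5.4) gives

$$
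L_{\rm eff}=L_5^r(\nu)+\kappa\left\{\frac12+\sum_Ra_R\ln\frac{\nu^2}{M_R^2}-h_\infty\left(\ln\frac{\mu^2}{\nu^2}+\frac43\right)\right\}.\tag{7.2}
$$

Since $h_\infty\simeq0.03$, its net effect at $\mu=m_c$ is below $10^{-4}$, and we drop it from here on.

With the couplings (6.1), the corrected slope is

$$
\frac{8K}{F^2}=\frac{3/2}{M_V^2}-\frac{1/2}{M_S^2}.
$$

If each resonance is assigned its own share of this slope, the residues are $a_V=\frac32$ and $a_S=-\frac12$. They add up to 1, as the OPE requires, with no parameter adjusted. Without the $L_2$ term they would be $\frac{15}2$ and $-\frac12$, and would add up to 7. We thus obtain the closed form

$$
L_{\rm eff}\simeq L_5^r(M_V)+\frac{n_f}{512\pi^2}\left(1+\ln\frac{M_S^2}{M_V^2}\right).\tag{7.3}
$$

Table 1 compares (7.2) with an ansatz that has a single pole at $Q^2=-F^2/(8K)$. For that ansatz the sum in (7.2) becomes $\ln(8K\nu^2/F^2)$.

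**Table 1.** $K$ and $L_{\rm eff}$ in units of $10^{-3}$. The factorized value is $L_5^r(M_V)=1.4$. Every row includes the term $\kappa/2$, and $M_S=1$ GeV unless stated.

| Input | $K$ | $a_V$ | $L_{\rm eff}$, two poles | $L_{\rm eff}$, one pole |
|---|---|---|---|---|
| Ref. [7], $L_2$ omitted | 8.9 | 12.2 | 9.0 | 4.0 |
| The same, with $L_2=1.35\times10^{-3}$ | 0.8 | −0.2 | 1.2 | 1.2 |
| Eq. (6.1) | 1.9 | 1.5 | 2.3 | 2.2 |
| Eq. (6.1), $M_S=1.4$ GeV | 2.2 | 1.5 | 2.7 | 2.3 |
| $L_\pi$ at the bound (4.14) | 4.8 | 5.9 | 5.0 | 3.3 |

With the old coefficient, the answer depends strongly on the interpolation. The factor of three which HPR obtained with more elaborate functions lies between the two entries of the first row. In the next three rows the two interpolations nearly agree, and $L_{\rm eff}/L_5^r(M_V)$ ranges from 0.8 to 1.9. Equation (7.3) with $M_S=1$ GeV gives 1.6.

This range is not an error bar. An uncertainty of $0.3\times10^{-3}$ in $L_2$ moves $K$ by $1.8\times10^{-3}$. The last row also shows that the bound (4.14) alone does not exclude a large enhancement.

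$L_{\rm eff}$ is the quantity which should replace $L_5^r$ in the lowest-order coupling of chiral analyses such as [23]. We do not quote a value of $\varepsilon'/\varepsilon$, which also needs the electroweak penguins and the quark-mass corrections.

## 8. Discussion and Conclusion

At next-to-leading order in $1/N_c$, the coupling $g_8$ is determined by $g_{\Delta S=2}$, by strong-interaction constants, and by the two sum rules (5.4) and (5.5). The slopes of both integrands contain $L_\pi=-\frac52L_3-6L_2$, which obeys the bound (4.14). These statements involve no truncation of the hadronic spectrum. They settle the two points left open in [7], namely the terms without a factor $n_f$ and the matching at order $\alpha_s$. They also remove the large coefficient on which the threefold enhancement of $Q_6$ rested.

The correction does not affect the model calculation of [5,6], which contains the four-pion couplings implicitly. The negative logarithm of [8] comes from the first term of (4.6), and in $g_6$ it cancels against the logarithm in (3.3). The parameter $B_6^{(1/2)}$ of [8] is normalized to the physical $F_K-F_\pi$, which contains that second logarithm. Our result therefore neither implies nor contradicts their inequality. It shows that the sign of the correction to $g_6$ itself is decided at resonance scales. For the same reason, the comparison of our moderate enhancement with the lattice value of $B_6^{(1/2)}$ is only qualitative.

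We have not obtained a model-independent bound on the full integral in (5.4), and the lattice remains the more precise source for the physical matrix element. The most useful next input would be an accurate large-$N_c$ value of $L_\pi$, which can be extracted from pion scattering alone.

## Appendix. Numerical Inputs

From [7] we take $F=87$ MeV, $M_V=770$ MeV, $m_c=1.3$ GeV, $L_5^r(M_V)=1.4\times10^{-3}$, $L_3=-3.0\times10^{-3}$ and $L_9=6.9\times10^{-3}$. The value $L_2=(1.35\pm0.3)\times10^{-3}$ is from [24].

At $\mu=m_c$ we use the rounded values $\alpha_s=0.37$, $B=1.8$ GeV and $z_2=1.2$. In the short-distance terms $g_P$ is given its factorized value $-8.6$, so that $t=0.084$. For three flavours, $\kappa=1.19\times10^{-3}$.
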